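\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A sharp criterion under controlled specification]{A sharp uniqueness criterion for equilibrium states under controlled specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
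We prove uniqueness of equilibrium states for entropy expansive and non-uniformly expansive systems whose good orbit segments have specification with gap $h(t)$ and distortion $g(t)$. Earlier criteria require $h+g$ to be sublogarithmic along a sequence. We replace this by an integral test that reaches the critical logarithmic rate.

Three families of examples show that the test is sharp. In particular, for concave $g$, the bound $g(n)+O(1)$ on the variation of Birkhoff sums forces uniqueness on the full shift if and only if $\sum_n ne^{-2g(n)}=\infty$. This answers a question of Pavlov.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous flow $F=(f_t)$ on a compact metric space $X$, and a continuous potential $\ph$. Bowen \cite{Bow74} showed, for homeomorphisms, that expansiveness, specification and bounded distortion give a unique equilibrium state. Climenhaga and Thompson \cite{CT16} showed that the last two properties are needed only on a collection $\cG$ of good orbit segments. In another direction, Pavlov \cite{Pav19} allowed the specification gap $h(t)$ and the distortion $g(t)$ to grow with the length $t$ of the segment. Wang and Wu \cite{WW} combined the two approaches and extended them to entropy expansive flows. The theorems of \cite{Pav19,WW} assume
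\begin{equation}\label{old}
\liminf_{t\to\infty}\frac{h(t)+g(t)}{\log t}=0,
\end{equation}
and this is still the form of the criterion used in \cite{LWW}.

Logarithmic gaps can destroy uniqueness \cite{KOR,Pav16}, and so can logarithmic distortion \cite{Hof77,CL}. The location of the transition within the logarithmic range was left open. For full shifts, Pavlov observes that his proof allows $g(n)=c\log n$ with $c<1/6$, while uniqueness can fail for $c>1$. He asks for the transition constant \cite[\S1 of the arXiv version]{Pav19}. We find this constant and the next term, and treat the gap at the same time. The terminology below is recalled in \S2.

\begin{definition}\label{def:main}
We call $(X,F,\ph)$ \emph{controlled at scale $\eta$} if there are a collection $\cD$ with a decomposition $(\cP,\cG,\cS)$, non-decreasing functions $h,g\ge1$, and a number $a>0$ with $a\ge P(\ph)-\min\ph$, such that:
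\begin{enumerate}
\item $\cG$ has weak controlled specification at scale $\eta$ with gap function $h$;
\item $\ph$ is $g$-distorted over $\cG$ at scale $\eta$;
\item the functions $h$ and $g$ satisfy
\begin{equation}\label{star}
\limsup_{t\to\infty}\ \frac{e^{-2ah(t)}}{h(t)^2}\int_0^t s\,e^{-2g(s)}\,ds=\infty;\tag{$*$}
\end{equation}
\item $P(\cD^c\cup[\cP]\cup[\cS],\ph,\eta)<P(\ph)$.
\end{enumerate}
\end{definition}

\begin{thma}\label{A}
If $(X,F)$ is entropy expansive and $(X,F,\ph)$ is controlled at arbitrarily small scales, then there is a unique equilibrium state.
\end{thma}

The integral in \eqref{star} is at least $\frac12t^2e^{-2g(t)}$. So \eqref{star} holds whenever
\[
\liminf_{t\to\infty}\frac{a\,h(t)+g(t)}{\log t}<1,
\]
and in particular under \eqref{old}. Theorem \ref{A} therefore contains \cite[Theorem A]{WW}. (We take $g$ non-decreasing, as is done in \cite{Pav19} and used in the proofs of \cite{WW}.) It also weakens the other hypotheses there. Distortion is needed only over $\cG$ instead of over all orbit segments, and the data may depend on $\eta$. Entropy expansiveness cannot be relaxed to its asymptotic version, by an example of Wang \cite{Wan26}.

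Taking $\ph=0$, $g=1$ and all segments good gives the following.

\begin{thma}\label{B}
Let $(X,F)$ be entropy expansive with $h_{\rm top}>0$. Suppose that at each scale $\eta$ it has weak controlled specification with a gap function $h_\eta$ such that
\[
\liminf_{t\to\infty}\big(h_{\rm top}\,h_\eta(t)+\log h_\eta(t)-\log t\big)=-\infty .
\]
Then it has a unique measure of maximal entropy.
\end{thma}

Under the expansiveness hypothesis of \cite{CT16}, one scale is enough. This improves \cite[Theorem C]{WW}, which requires all scales. For bounded $g$ and $h$, fixed-scale theorems appear in \cite{CT16,PYY22}.

\begin{thma}\label{C}
If $(X,F,\ph)$ is controlled at a scale $\eta$ with $P^\perp_{\exp}(\ph,100\eta)<P(\ph)$, then there is a unique equilibrium state.
\end{thma}

These results follow from one statement, which replaces the uniqueness argument of \cite[Theorem D]{WW}. The words \emph{resolved} and \emph{apart} are defined in \S2.4.

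\begin{thma}\label{D}
Let $P(\ph)<\infty$, and let $(X,F,\ph)$ be controlled at scale $\eta$. Then two ergodic equilibrium states that are resolved at scale $100\eta$ cannot be $100\eta$-apart.
\end{thma}

Theorems \ref{A}--\ref{D} also hold for homeomorphisms (Remark \ref{discrete}). In \S4 we apply them to subshifts and show that \eqref{star} is sharp. There $\Var_n\ph$ denotes the largest oscillation of the Birkhoff sum $S_n\ph$ on a cylinder of length $n$.

\begin{thma}\label{E}
Let $g\ge1$ be non-decreasing.
\begin{enumerate}
\item If $\sum_n ne^{-2g(n)}=\infty$, then every continuous potential on a full shift with $\Var_n\ph\le g(n)+O(1)$ has a unique equilibrium state.
\item If $g$ is concave and $\sum_n ne^{-2g(n)}<\infty$, then some continuous potential on the full $2$-shift with $\Var_n\ph\le g(n)+O(1)$ has at least two.
\end{enumerate}
\end{thma}

Thus Pavlov's constant is $1$. More precisely, the bound $\log n+c\log\log n+O(1)$ forces uniqueness exactly when $c\le\frac12$.

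\begin{thma}\label{F}
\begin{enumerate}
\item Fix $a>0$ and $c_1,c_2\ge0$. For $g=c_1\log t+O(1)$ and $h=c_2\log t+O(1)$, condition \eqref{star} holds if $c_1+ac_2<1$ or $(c_1,c_2)=(1,0)$. For every other pair, some subshift and potential satisfy all the hypotheses of Theorem \ref{C} except \eqref{star}, with such $g,h$ and this $a$, and have two ergodic equilibrium states.
\item For each $q\ge2$ there is a subshift of entropy $\log q$ with two ergodic measures of maximal entropy which, for $\ph=0$ and $a=\log q$, satisfies all the hypotheses of Theorem \ref{C}, except that the $\limsup$ in \eqref{star} is only positive.
\end{enumerate}
\end{thma}

Part (2) shows that even the factor $h(t)^{-2}$ in \eqref{star} cannot be replaced by one of larger order. We do not prove a converse to \eqref{star} for every pair $(g,h)$.

The proof of Theorem \ref{D} glues segments from two equilibrium states and locates the junctions by ergodic averages that start at them. This idea is Pavlov's \cite{Pav19} and is also used in \cite{WW}; according to \cite{LWW}, the approach goes back to a blog post of Climenhaga. We add two things. The first is a lower bound on the supply of segments that loses only a constant factor. The second is a gluing along binary trees, which collects a gain from every length scale.

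The balance between the cost of a junction and the entropy of its position is familiar from the $1/r^2$ Ising model \cite{Tho69,ACCN}. Berbee's criterion \cite{Ber89} also concerns the logarithmic regime, but it is stated in terms of the variations of the potential itself. We do not claim to recover it.

\section{Preliminaries}

\subsection{Partition sums and topological pressure}
A pair $(x,t)\in X\times[0,\infty)$ stands for an orbit segment. All segments of length zero are identified with one empty segment. Put
\[
d_t(x,y)=\max_{0\le s\le t}d(f_sx,f_sy),\qquad \Phi(x,t)=\int_0^t\ph(f_sx)\,ds .
\]
A set is $(t,\gamma)$-separated if its points are at $d_t$-distance greater than $\gamma$ from each other. For a collection $\cC$ of segments let $\cC_t=\{x:(x,t)\in\cC\}$, and define
\[
\Lambda_t(\cC,\gamma)=\sup_E\sum_{x\in E}e^{\Phi(x,t)},\qquad
P(\cC,\ph,\gamma)=\limsup_{t\to\infty}\frac1t\log\Lambda_t(\cC,\gamma),
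\]
where $E$ ranges over the $(t,\gamma)$-separated subsets of $\cC_t$. The empty segment contributes $1$ to $\Lambda_0$. We write $X$ for the collection of all segments. Then $P(X,\ph,\gamma)$ increases to the pressure $P(\ph)$ as $\gamma\downarrow0$.

\begin{lemma}\label{greedy}
Let $V\subset X$, let $b:V\to[0,\infty)$ be bounded, and let $t,\gamma>0$. There are a finite $(t,\gamma)$-separated set $E\subset V$ and a map $\pi:V\to E$ with $d_t(x,\pi x)\le\gamma$ and $b(\pi x)\ge b(x)/2$. If $V=X$, then $\pi$ is Borel.
\end{lemma}
\begin{proof}
Let $V_j$ be the set of points of $V$ at $d_t$-distance greater than $\gamma$ from $x_1,\dots,x_{j-1}$. Choose $x_j\in V_j$ with $b(x_j)\ge\frac12\sup_{V_j}b$. The process stops by compactness. Let $\pi x$ be the first $x_j$ within $\gamma$ of $x$.
\end{proof}

\subsection{Distortion and specification}
The potential is \emph{$g$-distorted} over $\cG$ at scale $\eta$ if $|\Phi(x,t)-\Phi(y,t)|\le g(t)$ whenever $(x,t)\in\cG$ and $d_t(x,y)<\eta$.

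Following \cite{WW}, $\cG$ has \emph{weak controlled specification} at scale $\eta$ with gap function $h$ if the following holds. For any $(x_1,t_1),\dots,(x_l,t_l)\in\cG$ there are $y\in X$ and $0\le\tau_i\le\max\{h(t_i),h(t_{i+1})\}$ such that
\[
d_{t_i}\big(f_{\sum_{j<i}(t_j+\tau_j)}y,\ x_i\big)<\eta\qquad(1\le i\le l).
\]

\subsection{Decompositions}
A \emph{decomposition} $(\cP,\cG,\cS)$ of $\cD$ writes each segment of $\cD$ as a segment of $\cP$, followed by one of $\cG$ and one of $\cS$. Any of the three may be empty. As in \cite{CT16}, let
\[
[\cC]=\{(x,n): n\in\mathbb Z_{\ge0},\ (f_{-s}x,n+s+s')\in\cC\text{ for some }s,s'\in[0,1]\}.
\]
Let $\cB$ consist of the segments of integer length that lie in $\cD^c\cup[\cP]\cup[\cS]$ or have length at most $1$.

\begin{lemma}\label{five}
Every segment of integer length is a concatenation of two segments of $\cB$, a \emph{core} in $[\cG]$, and two more segments of $\cB$. Some of these may be empty.
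\end{lemma}
\begin{proof}
This is clear outside $\cD$. For a segment in $\cD$ with prefix and suffix of lengths $p$ and $s$, remove the first $\lfloor p\rfloor$ and the last $\lfloor s\rfloor$ units of time. Then remove one more unit from each end, as far as possible.
\end{proof}

\subsection{Expansiveness}
Let $\Gamma_\eps(x)=\{y:d(f_tx,f_ty)\le\eps\text{ for all }t\in\mathbb R\}$. The flow is \emph{entropy expansive at scale $\eps$} if every $\Gamma_\eps(x)$ has zero topological entropy. Let $\mathrm{NE}(\eps)$ be the set of $x$ for which $\Gamma_\eps(x)$ lies in no orbit arc $f_{[-s,s]}x$. Then $P^\perp_{\exp}(\ph,\eps)$ is the supremum of $h_\mu(f_1)+\int\ph\,d\mu$ over ergodic $\mu$ with $\mu(\mathrm{NE}(\eps))=1$.

An invariant measure $\mu$ is \emph{resolved at scale $\eps$} if $h_\mu(f_t,\mathcal A)=h_\mu(f_t)$ for all $t>0$ and all finite Borel partitions $\mathcal A$ of $d_t$-diameter less than $\eps$. Two measures $\mu_\pm$ are \emph{$\eps$-apart} if there are sets $X_\pm$ with $\mu_\pm(X_\pm)=1$ such that $y\notin\Gamma_\eps(x)$ for all $x\in X_+$ and $y\in X_-$.

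We use the following known fact, which goes back to \cite{Bow72}; see \cite[Theorem 3.2]{CT16} and \cite[Proposition 2.9(2)]{WW}.

\begin{proposition}\label{resolved}
An ergodic measure $\mu$ is resolved at scale $\eps$ if $F$ is entropy expansive at scale $\eps$, or if $\mu(\mathrm{NE}(\eps))=0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}, given Theorem \ref{D}]
Take ergodic $\mu_n$ with $h_{\mu_n}(f_1)+\int\ph\,d\mu_n\to P(\ph)$ and $\mu_n\to\mu$. In both theorems, the $\mu_n$ are eventually resolved at a common scale, so $P(\ph)<\infty$. A fine partition $\mathcal A$ with $\mu$-null boundaries gives $\limsup h_{\mu_n}(f_1)\le h_\mu(f_1,\mathcal A)$. Hence $\mu$ is an equilibrium state.

If it is not the only one, there are distinct ergodic equilibrium states $\mu_\pm$. Let $X_\pm$ be their sets of generic points. Some continuous function has different time averages on $X_+$ and $X_-$. By its uniform continuity, $\mu_\pm$ are $\eps$-apart for all small $\eps$. In Theorem \ref{A}, this contradicts Theorem \ref{D} for small $\eta$.

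In Theorem \ref{C}, both measures give measure zero to $\mathrm{NE}(100\eta)$, so they are resolved at scale $100\eta$. For $x\in X_+\setminus\mathrm{NE}(100\eta)$, the set $\Gamma_{100\eta}(x)$ lies in the orbit of $x$ and so misses $X_-$. Theorem \ref{D} is contradicted again.
\end{proof}

\begin{remark}\label{discrete}
For a homeomorphism $f$, use integer times and $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$, replace time integrals along orbits by sums, and put $[\cC]=\cC$. All proofs go through, and rounding of times becomes unnecessary.

On a subshift, take $d(x,y)=1000^{-\min\{|i|:x_i\ne y_i\}}$ and $\eta=1/500$. Then $\mathrm{NE}(100\eta)$ is empty. Conditions (1) and (2) of Definition \ref{def:main} become statements about concatenation of words and oscillation on cylinders.
\end{remark}

\section{Proof of Theorem \ref{D}}

Suppose that $\mu_+$ and $\mu_-$ contradict the theorem. Subtracting a constant, we assume $P(\ph)=0$, so that $\ph\ge-a$. By condition (4) there is $\beta>0$ with
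\begin{equation}\label{gap}
\sum_n e^{\beta n}\Lambda_n(\cB,10\eta)<\infty .
\end{equation}
Fix
\[
\kappa=10^{-2},\qquad M=10^4,\qquad \delta=10^{-8}.
\]
Below, $\sigma$ is a sign and $\bar\sigma=-\sigma$. Constants $C$ may change from line to line. They never depend on the parameters $N,H,r,k$.

Choose compact $K_\pm\subset X_\pm$ with $\mu_\pm(K_\pm)>1-\delta$. By compactness, all pairs in $K_+\times K_-$ separate by more than $100\eta$ within a bounded time interval. After moving both sets by the flow, we have $d_{n_0}(K_+,K_-)\ge100\eta$ for some $n_0$. Put $U_+=\{x:d_{n_0}(x,K_-)\ge50\eta\}$ and $U_-=X\setminus U_+$. Then
\begin{equation}\label{sep}
K_\sigma\subset U_\sigma,\qquad d_{n_0}(K_\sigma,U_{\bar\sigma})\ge50\eta .
\end{equation}

Let $r\ge1$ be an integer, called the \emph{slack}. An end of a segment $(x,n)$ is \emph{$\sigma$-pure}, respectively \emph{$\sigma$-marked}, if every interval $J\subset[0,n]$ containing that endpoint satisfies
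\[
\int_J\one_{K_\sigma}(f_ux)\,du\ge(1-\delta)|J|-r,\quad\text{respectively}\quad
\int_J\one_{U_\sigma}(f_ux)\,du\ge\kappa|J|-r .
\]
A $\sigma$-pure end is $\sigma$-marked. For an integer $N\ge1$ we define six classes $\cC_c(N,r)$ of segments of integer length.
\begin{itemize}
\item The \emph{long} class $c=\sigma$: the length is in $[MN-r,3MN]$, and both ends are $\sigma$-pure.
\item The \emph{short} class $c=\sigma\sigma'$: the length is in $[N-r,3N]$, the left end is $\sigma$-marked, and the right end is $\sigma'$-marked.
\end{itemize}
Put
\[
Z_c(N,r)=\sum_n\Lambda_n\big(\cC_c(N,r)\cap[\cG],10\eta\big),\qquad
u_c(N)=\frac1N\sup_{r\ge1}e^{-\beta r}Z_c(N,r).
\]
The sums $Z_c$ increase with $r$. They are bounded in $r$, and for large $r$ they include the empty segment. So $0<u_c<\infty$.

An integer $H$ is \emph{admissible} for $N$ if $H\ge h(4MN)+3$. For such $H$ let
\[
Y=Y(N,H)=\frac NH\,e^{-g(4MN)-aH},\qquad
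q_\sigma(N,r,H)=\frac{Y^2}{N^2r^2}\,Z_\sigma(N,r)\,Z_{\bar\sigma\bar\sigma}(N,r).
\]
We first bound sums of the $q_\sigma$ from above. We then bound the product $u_\sigma u_{\bar\sigma\bar\sigma}$ from below.

\subsection{Upper bound of partition sums}

A \emph{word} is a segment $w=(x,n)\in[\cG]$, and $|w|=n$. A \emph{dictionary} is a finite set of words in which the words of each length $n$ form an $(n,10\eta)$-separated set. Fix finitely many dictionaries, regarded as disjoint, whose words have length at most $3MN$. Fix $H$ admissible for $N$. Give a word the weight
\[
\widehat\omega(w)=\exp\big(\Phi(w)-g(|w|+2)-aH\big),
\]
and give a string of words the product of their weights. The class $\cC_c(N,r)$ contains a dictionary of total weight at least $Z_c(N,r)YH/(2N)$.

The word $(x,n)$ \emph{occurs} in $z\in X$ at the integer time $t$ if $d_n(f_{t'}z,x)\le2\eta$ for some $t'\in[t,t+1)$. The empty word occurs everywhere. A \emph{placement} of a string $w_1\cdots w_l$ in $z$ is a sequence of integers $0=t_1\le\dots\le t_{l+1}$ such that $w_i$ occurs at $t_i$ and
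\[
\tau_i:=t_{i+1}-t_i-|w_i|\in[0,H].
\]
The \emph{slot} of $w_i$ is $[t_i,t_{i+1}]$. The \emph{skeleton} of the placement records $t_1,\dots,t_l$ and the dictionary of each $w_i$.

\begin{lemma}\label{glue}
Let $\Omega_l$ be sets of strings of $l$ words. Suppose that, for every $z$, the placements in $z$ of strings from $\Omega_l$ have at most $\Theta^l$ skeletons. Then
\[
\limsup_{l\to\infty}\Big(\sum_{\mathbf w\in\Omega_l}\widehat\omega(\mathbf w)\Big)^{1/l}\le C\Theta ,
\]
where $C$ does not depend on the dictionaries.
\end{lemma}
\begin{proof}
Each non-empty word of $\mathbf w$ extends to a segment of $\cG$ that is at most $2$ longer. Apply specification to these segments. We get a point $y$ that $\eta$-shadows the words in order, starting at time $0$, with real gaps at most $H-1$. Rounding the starting times down gives a placement. Here we give gap zero to empty words and to the last non-empty word.

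Put $T=t_{l+1}+1$. The distortion bound and $\ph\ge-a$ give
\[
\Phi(y,T)\ge\sum_i\big(\Phi(w_i)-g(|w_i|+2)-4\|\ph\|\big)-a\Big(1+\sum_i\tau_i\Big).
\]
Apply Lemma \ref{greedy} to $X$ with $b=e^{\Phi(\cdot,T)}$ and $\gamma=\eta$. This gives a separated set $E_T$ and a point $z=\pi y\in E_T$. The same times form a placement in $z$, and
\[
\widehat\omega(\mathbf w)\le2e^{a+4l\|\ph\|}\,e^{\Phi(z,T)}\prod_ie^{-a(H-\tau_i)} .
\]

Choose an integer $m$ with $d(x,f_sx)\le\eta$ for all $x$ and all $|s|\le1/m$. At most $m$ words of a given dictionary and length occur in $z$ at a given time. Indeed, two whose real times are within $1/m$ are $5\eta$-close, and hence equal. So $T$, $z$, the skeleton and the $\tau_i$ determine $\mathbf w$ up to $m^l$ choices. Summing over these data,
\[
\sum_{\mathbf w\in\Omega_l}\widehat\omega(\mathbf w)\le2e^a\Big(\frac{me^{4\|\ph\|}\Theta}{1-e^{-a}}\Big)^l\sum_{T\le l(3MN+H)+1}\Lambda_T(X,\eta).
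\]
The last sum is at most $e^{o(l)}$, because $P(X,\ph,\eta)\le0$.
\end{proof}

To count skeletons, fix $z$. Let $\psi_\sigma(t)=1$ if $d_{n_0}(f_tz,K_\sigma)>2\eta$, and $\psi_\sigma(t)=0$ otherwise. Put
\[
\rho=r+H+n_0+1\le CrH .
\]
Consider a placed word with slack $r$, and a subinterval $J$ of its slot that contains one endpoint of the slot. By \eqref{sep},
\begin{equation}\label{slot}
\begin{aligned}
\int_J\psi_\sigma&\le\delta|J|+\rho&&\text{if that end of the word is $\sigma$-pure},\\
\int_J\psi_\sigma&\ge\kappa|J|-\rho&&\text{if that end of the word is $\bar\sigma$-marked}.
\end{aligned}
\end{equation}
The terms $H$, $n_0$ and $1$ in $\rho$ account for the gap, the last $n_0$ units of the word, and the rounding.

Call an integer $t$ a \emph{$\sigma$-wall of width $\ell$} if the intervals $J$ with endpoint $t$ and $|J|\le\ell$ satisfy
\[
\int_J\psi_\sigma\le\tfrac\kappa2|J|+\rho\ \text{ on one side of }t,\qquad
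\int_J\psi_\sigma\ge\kappa|J|-\rho\ \text{ on the other side}.
\]
If two such walls have the same orientation and are within $\ell$ of each other, both inequalities apply to the interval between them. They are then within $4\rho/\kappa$ of each other. Consequently,
\begin{equation}\label{walls}
\text{an interval of length $10MN$ contains at most $C\rho$ walls of width $N/2$.}
\end{equation}

\begin{lemma}\label{single}
If $H$ is admissible for $N$, then $q_\sigma(N,r,H)\le C$ for all $r$, and
\[
Y^3u_{\sigma\bar\sigma}(N)\,u_+(N)\,u_-(N)\le C .
\]
\end{lemma}
\begin{proof}
Take dictionaries with slack $r$, and strings that repeat one of the cycles of classes $(\sigma,\bar\sigma\bar\sigma)$ or $(\sigma\bar\sigma,\sigma,\bar\sigma)$. At every junction, a pure end meets an end marked with the opposite sign.

Given $t_i$, there are at most $C\rho$ choices for the next starting time $t_{i+1}$. If $\rho\ge N/2$, this is trivial. Otherwise all slots have length between $N/2$ and $4MN$, so it follows from \eqref{slot} and \eqref{walls}.

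By Lemma \ref{glue}, the product of the numbers $Z_c(N,r)Y/(Nr)$ over the cycle is at most $C$. For the first cycle this is the first claim. For the second, apply it with $r=\max\{r_1,r_2,r_3\}$, and note that $r^3e^{-\beta(r_1+r_2+r_3)}$ is bounded.
\end{proof}

The bound on $q_\sigma$ survives summation over the scales $N_k=16^k$.

\begin{proposition}\label{multi}
Fix $\sigma,r,H$. Let $\cK$ be a finite set of indices such that, for each $k\in\cK$, the integer $H$ is admissible for $N_k$ and $\rho\le\delta N_k$. Then
\[
\sum_{k\in\cK}q_\sigma(N_k,r,H)\le C .
\]
\end{proposition}
\begin{proof}
All indices below lie in $\cK$, and $\psi=\psi_\sigma$. Choose dictionaries $\mathcal V_k\subset\cC_\sigma(N_k,r)$ and $\mathcal W_k\subset\cC_{\bar\sigma\bar\sigma}(N_k,r)$ whose weights are as stated before Lemma \ref{glue}.

We define \emph{$k$-clusters} recursively. A $k$-cluster is a string $\mathbf l\,v\,\mathbf r$ with a \emph{centre} $v\in\mathcal V_k$ and two \emph{sides}:
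\begin{itemize}
\item $\mathbf l$ is empty, or equals $\mathbf c\,w$ with $\mathbf c$ a $j$-cluster, $w\in\mathcal W_j$ and $j<k$;
\item $\mathbf r$ is empty, or equals $w'\mathbf c'$ with $\mathbf c'$ a $j'$-cluster, $w'\in\mathcal W_{j'}$ and $j'<k$.
\end{itemize}
The centre is the only word of index $k$, so a cluster can be parsed in only one way.

In a placement, long slots of index $j$ have length in $[MN_j/2,4MN_j]$. Short slots of index $j$ have length in $[N_j/2,4N_j]$. By induction, the span of a $j$-cluster has length at most $5MN_j$, and the span of a side of index $j$ has length in
\begin{equation}\label{side}
[MN_j/2,\ 6MN_j].
\end{equation}
These intervals are disjoint for different $j$.

\emph{Step 1: the junction of a $j$-cluster with a word of $\mathcal W_j$ is a wall of width $N_j/2$.}
Let $J$ be an initial subinterval of the span of the cluster. By \eqref{slot}, a long slot $I\subset J$ contributes at most $\delta|I|+\rho\le2\delta|I|$ to $\int_J\psi$. At most one long slot is cut by the end of $J$, and it contributes at most $\delta|I\cap J|+\rho$.

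Now consider the short slots that meet $J$. Charge the word $w$ of a left side $\mathbf c\,w$ to the centre of $\mathbf c$. Charge the word $w'$ of a right side to the centre that precedes it. Each short slot is then charged to an earlier long slot, which lies in $J$ and is at least $M/8$ times as long. Each long slot is charged at most twice. Hence
\[
\int_J\psi\le\Big(2\delta+\frac{16}M\Big)|J|+\rho\le\frac\kappa2|J|+\rho .
\]
Terminal subintervals are symmetric. The inequality on the other side of the junction is \eqref{slot}.

\emph{Step 2: given $z$ and the span of a $k$-cluster, a non-empty side can be placed in at most $(C\rho)^2$ ways.}
Here we count only the index and the two boundaries within the side, and not the interior of its cluster. By symmetry, consider left sides.

Suppose that two placements with non-empty left sides have centres starting at $s_1<s_2$. Let $j$ be the index of the left side in the second placement. Then $s_2-s_1\le6MN_j\le MN_k/2$, so $[s_1,s_2]$ is an initial part of the central slot of the first placement. In the second placement, a short slot ends at $s_2$, and its length is at least $N_j/2\ge(s_2-s_1)/(12M)$. By \eqref{slot},
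\[
\frac{\kappa}{12M}(s_2-s_1)-\rho\le\int_{s_1}^{s_2}\psi\le\delta(s_2-s_1)+\rho .
\]
Since $\kappa/(12M)>2\delta$, we get $s_2-s_1\le2\rho/\delta$. So the start of the centre has at most $C\rho$ possible values. It determines $j$, by \eqref{side}. The junction inside the side then has at most $C\rho$ possible positions, by Step 1 and \eqref{walls}.

\emph{Step 3: summation.}
Fix $k$. Let $\Omega_l$ consist of the strings with $l$ words of the form $\mathbf c_1w_1\cdots\mathbf c_nw_n$, where the $\mathbf c_i$ are $k$-clusters and $w_i\in\mathcal W_k$.

To specify a skeleton in $z$, first choose $n\le l$. Next choose the $2n-1$ top-level junctions from left to right, using Step 1 and \eqref{walls}. Then descend into the clusters. For each one, decide which sides are empty and apply Step 2. There are $l/2$ clusters and $l/2-n$ non-empty sides in all. So there are at most $l\,4^{l/2}(C\rho)^l\le(C'rH)^l$ skeletons.

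By Lemma \ref{glue}, there is a constant $C_1$ such that $\zeta=1/(C_1rH)$ satisfies
\begin{equation}\label{conv}
\sum_l\zeta^l\sum_{\mathbf w\in\Omega_l}\widehat\omega(\mathbf w)<\infty .
\end{equation}
Give each word the weight $\zeta\widehat\omega$. Let $b_k$ be the total weight of the strings $\mathbf c\,w$ with $\mathbf c$ a $k$-cluster and $w\in\mathcal W_k$. The series \eqref{conv} equals $\sum_{n\ge1}b_k^n$, so $b_k<1$.

Put $B_k=1+\sum_{j<k}b_j$. The recursion defining clusters gives $b_k=q_k'B_k^2$, where
\[
q_k'=\zeta^2\,\widehat\omega(\mathcal V_k)\,\widehat\omega(\mathcal W_k)\ge\frac{q_\sigma(N_k,r,H)}{4C_1^2}.
\]
Since $b_k\le B_k$,
\[
q_k'=\frac{b_k}{B_k^2}\le2\Big(\frac1{B_k}-\frac1{B_k+b_k}\Big).
\]
The right side telescopes, so $\sum_kq_k'\le2$.
\end{proof}

\subsection{Lower bound of partition sums}

A \emph{cell of length $n$} is a closed set $Q$ of $d_n$-diameter at most $20\eta$. Its weight is $\omega(Q)=\max_Qe^{\Phi(\cdot,n)}$. For $n=0$ we use $Q=X$, with weight $1$. The concatenation $Q\cap f_{-n}Q'$ is a cell of weight at most $\omega(Q)\omega(Q')$. Taking closures of the fibres in Lemma \ref{greedy}, we can cover any $\cC_n$ by cells of total weight at most $2\Lambda_n(\cC,10\eta)$.

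\begin{lemma}\label{entropy}
Let $\mu\in\{\mu_+,\mu_-\}$. Let finitely many cells $Q_i$ of length $T$ cover $X$, and let $\lambda_i>0$. Put $\Sigma=\sum_i\lambda_i\one_{Q_i}$. Then
\[
\int\log\Sigma\,d\mu\le\log\Big(2\sum_i\lambda_i\,\omega(Q_i)\Big).
\]
\end{lemma}
\begin{proof}
Let $b(x)=\mu\{y:d_T(x,y)\le20\eta\}$. Since $b\ge\mu(Q_i)$ on $Q_i$,
\begin{equation}\label{jensen}
\int\Sigma\,\frac{e^{\Phi(\cdot,T)}}{b}\,d\mu\le\sum_i\lambda_i\,\omega(Q_i).
\end{equation}
Apply Lemma \ref{greedy} to $X$ and $b$, with $\gamma=40\eta$. The fibres of $\pi$ form a partition $\mathcal A$ of $d_T$-diameter at most $80\eta$. Moreover $\sum_{x\in E}b(x)\le1$, because the corresponding balls are disjoint. As $\mu$ is a resolved equilibrium state and $P(\ph)=0$,
\[
-\int\Phi(\cdot,T)\,d\mu=h_\mu(f_T)\le H_\mu(\mathcal A)\le-\int\log b\circ\pi\,d\mu\le\log2-\int\log b\,d\mu .
\]
Now apply Jensen's inequality to \eqref{jensen}.
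\end{proof}

\begin{lemma}\label{cover}
For each $r_0$ there is $C_0\ge1$ such that, for all $N$ and $c$, the segments of $\cC_c(N,r_0)$ are covered by finitely many cells of total weight at most $C_0Nu_c(N)$.
\end{lemma}
\begin{proof}
Split each segment as in Lemma \ref{five}. If the four pieces in $\cB$ have total length $s$, the core lies in $\cC_c(N,r_0+s)\cap[\cG]$. Cover the five pieces by cells and concatenate. Since $Z_c(N,r_0+s)\le e^{\beta(r_0+s)}Nu_c(N)$, the total weight is at most
\[
2^5e^{\beta r_0}\Big(\sum_ne^{\beta n}\Lambda_n(\cB,10\eta)\Big)^4Nu_c(N).
\]
The sum is finite by \eqref{gap}.
\end{proof}

We will cut orbits inside the \emph{windows} $I_i=\{2iN,\dots,2iN+N-1\}$. The next lemma provides many cutting points even where the orbit is atypical.

\begin{lemma}\label{cuts}
Suppose that $\int_{2iN}^{(2i+1)N}\one_{U_\sigma}(f_ux)\,du\ge N/3$. Then at least $N/6$ integers $t\in I_i$ have the following property: every interval $J$ with endpoint $t$ and $|J|\le3N$ satisfies $\int_J\one_{U_\sigma}(f_ux)\,du\ge\kappa|J|-2$.
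\end{lemma}
\begin{proof}
Consider the intervals $J$ with integer endpoints and $|J|\le3N$ that contain some $[t,t+1]$ with $t\in I_i$. Call $J$ light if the orbit spends time less than $\kappa|J|$ in $U_\sigma$ during $J$. The light intervals lie in an interval of length $7N$. A minimal subfamily with the same union covers almost every point at most twice. So the time spent in $U_\sigma$ during their union is at most $14\kappa N<N/6$.

Hence at least $N/6$ of the intervals $[t,t+1]$ lie in no light interval. For such $t$, use the intervals $[t,t+n]$ and $[t+1-n,t+1]$ with $n=\lfloor|J|\rfloor$.
\end{proof}

Define
\[
m_i(x)=\frac1N\int_{2iN}^{(2i+1)N}\one_{U_+}(f_ux)\,du,\qquad
\eps_N=\max_\sigma\|m_1-m_0\|_{L^2(\mu_\sigma)} .
\]
Let $\varsigma$ be the spectral measure of $\one_{U_+}$ in $L^2(\mu_\sigma)$. Then
\[
\|m_1-m_0\|^2_{L^2(\mu_\sigma)}\le C\int\min\{(N\xi)^2,(N\xi)^{-2}\}\,d\varsigma(\xi).
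\]
The sum of the integrand over $N=N_k$ is bounded uniformly in $\xi$. Therefore
\begin{equation}\label{square}
\sum_k\eps_{N_k}^2<\infty .
\end{equation}

\begin{lemma}\label{schemes}
For each $N$ there are two non-negative vectors $(p_c)$, indexed by the six classes, each of which satisfies
\[
\sum_cp_c\le M,\qquad p_{+-}+p_{-+}\le3M\eps_N,\qquad\sum_cp_c\log u_c(N)\ge-C .
\]
The first has $p_+\ge\frac34$, $p_-=0$, and total mass at most $\frac14$ on the short classes. The second has $p_+=p_-=0$ and $p_{++}\ge1$. The same holds with the signs exchanged.
\end{lemma}
\begin{proof}
We work with $\mu=\mu_+$; the other case is symmetric. Let $A$ be the set of $x$ such that $\int_J\one_{K_+}(f_ux)\,du\ge(1-\delta)|J|-r_0$ for every bounded interval $J$ with endpoint $0$. By the ergodic theorem, we can fix $r_0\ge2$, independent of $N$, with $\mu(A^c)\le1/(100M)$. Call $I_i$ \emph{rich} for $x$ if $f_tx\notin A$ for at most $N/12$ of the times $t\in I_i$. By Markov's inequality, a window fails to be rich with probability at most $12/(100M)$.

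Given $\theta\in[\frac13,\frac23]$, put $\sigma_i(x)=+$ if $m_i(x)\ge\theta$, and $\sigma_i(x)=-$ otherwise. Since $\int\mu(\sigma_0\ne\sigma_1)\,d\theta\le\eps_N$, we can fix $\theta$ with $\mu(\sigma_0\ne\sigma_1)\le3\eps_N$. Also $\mu(\sigma_0=-)\le3\delta$, because $\int(1-m_0)\,d\mu\le\delta$.

Let $R_i(x)\subset I_i$ be the set of times given by Lemma \ref{cuts} for the sign $\sigma_i(x)$. If $I_i$ is rich, delete from it the times with $f_tx\notin A$. In either case $\#R_i(x)\ge N/12$.

Fix a large integer $L$ and put $T=2LMN+N$. For $0\le j<L$, the $j$th \emph{block} runs from the window $I_{jM}$ to the window $I_{(j+1)M}$. We use two schemes.
\begin{itemize}
\item In the first, we discard the interior windows of every block whose two end windows are rich.
\item In the second, we discard nothing.
\end{itemize}
Cut $(x,T)$ at one time of $R_i(x)$ in each remaining window. A block with discarded windows gives one piece in $\cC_+(N,r_0)$. Any other block gives $M$ pieces, in the classes $\cC_{\sigma_i\sigma_{i+1}}(N,r_0)$. There are also two end pieces, of length at most $N$.

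The number $n_c(x)$ of pieces assigned to the class $c$ does not depend on the choice of cuts. By invariance, $\int n_c\,d\mu=Lp_c$ with $p_c$ independent of $L$. The probability estimates above give all the stated bounds on the sizes of the $p_c$.

It remains to bound $\sum_c p_c\log u_c$. Take the cells of positive length from Lemma \ref{cover}, and give those for the class $c$ the coefficient $\lambda_c=1/(12C_0Nu_c)$. Their total weight, with coefficients and over all six classes, is at most $\frac12$. Also cover all segments of integer length at most $N$ by \emph{end cells}, of total weight $W_N<\infty$.

Consider all sequences of total length $T$ that consist of an end cell, some class cells, and an end cell. Concatenate each sequence, and give it the product of the coefficients of its class cells. The resulting family has $\sum\lambda_i\omega(Q_i)\le2W_N^2$. Different cuttings of $(x,T)$ give different sequences containing $x$. Hence
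\[
\Sigma(x)\ge\frac N{12}\prod_c\Big(\frac{N\lambda_c}{12}\Big)^{n_c(x)}=\frac N{12}\prod_c(144C_0u_c)^{-n_c(x)} .
\]
Apply Lemma \ref{entropy}, divide by $L$, and let $L\to\infty$. This gives $\sum_cp_c\log(144C_0u_c)\ge0$.
\end{proof}

\begin{proposition}\label{supply}
If $H$ is admissible for $N$ and $Y(N,H)\ge\eps_N$, then
\[
\max_\sigma\ u_\sigma(N)\,u_{\bar\sigma\bar\sigma}(N)\ge C^{-1}.
\]
\end{proposition}
\begin{proof}
We may assume that both products are at most $1$. Put $D=\max\{0,-\log u_+,-\log u_-\}$. Then, using Lemma \ref{single} for the second inequality,
\[
\log u_{\sigma\sigma}\le D,\qquad\log u_{\sigma\bar\sigma}\le C+2D+3\log^+(1/Y).
\]
Note that $\eps_N\log^+(1/Y)\le1$. So in Lemma \ref{schemes}, any set of short classes of total mass $p$ contributes at most $p(C+2D)+9M$ to $\sum_c p_c\log u_c$.

If $D>0$, we may assume $D=-\log u_+$. The first vector gives
\[
-\tfrac34D+\tfrac14(C+2D)+9M\ge-C .
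\]
Hence $D\le C$ in every case, and $u_-\ge C^{-1}$. The second vector now gives $p_{++}\log u_{++}\ge-C$. Since $p_{++}\ge1$, we also have $u_{++}\ge C^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Put $H_k=\lceil h(4MN_k)\rceil+3$ and $Y_k=Y(N_k,H_k)$. Discard the indices $k$ with $Y_k<\max\{\eps_{N_k},1/N_k\}$. By \eqref{square}, the sum of $Y_k^2$ over these indices is finite.

For each remaining $k$, Proposition \ref{supply} gives a sign $\sigma_k$. It also gives two slacks that nearly attain the suprema defining $u_{\sigma_k}$ and $u_{\bar\sigma_k\bar\sigma_k}$. If $r_k$ is the larger of them, then
\begin{equation}\label{qlow}
q_{\sigma_k}(N_k,r_k,H_k)\ge C^{-1}Y_k^2\,r_k^{-2}e^{\beta r_k}.
\end{equation}
The left side is bounded, by Lemma \ref{single}, and $Y_k\ge1/N_k$. So $r_k=O(\log N_k)$. The inequality $Y_k\ge1/N_k$ also gives $H_k=O(\log N_k)$. After discarding finitely many more indices, we have $r_k+H_k+n_0+1\le\delta N_k$.

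Fix $(\sigma,r,H)$. By Proposition \ref{multi} and \eqref{qlow}, the remaining indices with $(\sigma_k,r_k,H_k)=(\sigma,r,H)$ satisfy $\sum Y_k^2\le Cr^2e^{-\beta r}$. Sum over $\sigma$ and $r$, and restore the discarded indices. We obtain
\[
\sum_{k:\,H_k=H}Y_k^2\le C\qquad\text{for every }H .
\]
Now let $4MN_n\le t<4MN_{n+1}$. Since $g$ and $h$ are non-decreasing,
\begin{align*}
\int_0^ts\,e^{-2g(s)}\,ds&\le C+C\sum_{k\le n}N_k^2e^{-2g(4MN_k)}
=C+C\sum_{k\le n}Y_k^2H_k^2e^{2aH_k}\\
&\le C\sum_{H\le H_n}H^2e^{2aH}\le C\,h(t)^2e^{2ah(t)} .
\end{align*}
This contradicts \eqref{star}.
\end{proof}

\section{Applications}

\subsection{Full shifts}

Part (1) of Theorem \ref{E} is Theorem \ref{C} with $h=1$; see Remark \ref{discrete}. It applies, for example, to $\ph(x)=\sum_{r\ge1}J_r(x_0,x_r)$, where the functions $J_r\ge0$ satisfy $J_r\le r^{-2}(1+1/(2\log r))$ for large $r$. Indeed,
\[
\Var_n\ph\le\sum_r\min(r,n)\max J_r\le\log n+\tfrac12\log\log n+O(1).
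\]
No ferromagnetic or symmetry assumption is needed.

Part (2) is proved by a Peierls argument for a potential built from bounded counters. In this subsection, constants $C$ depend only on $g$.

\subsubsection{The potential}
Replace $g$ by $\inf_{\lambda\ge1}\big(g(t/\lambda)+2\log\lambda\big)$. The new function is no larger than $g$, and it is still concave and non-decreasing. Its value of $e^{-2g(t)}$ is at most $\sum_{j\ge0}2^{-4j}e^{-2g_{\rm old}(t/2^{j+1})}$, so $\sum ne^{-2g(n)}$ is still finite. In addition, $g(2t)\le g(t)+2\log2$. Thus $\Delta_n=g(n+1)-g(n)$ is non-increasing, and $n\Delta_n\le C$.

Let $B$ be a large constant. Put $b_1=\Delta_0-\Delta_1+B$, and $b_k=\Delta_{k-1}-\Delta_k$ for $k\ge2$. Then $kb_k\le C$ for $k\ge2$, and
\[
G(n):=\sum_kb_k\min(k,n)=B+g(n)-g(0),\qquad\sum_{k>n}b_k=\Delta_n\qquad(n\ge1).
\]

The \emph{$k$th counter} reads $x\in\{\pm1\}^{\mathbb Z}$ from left to right. Its state $s$ lies in $[-k/2,k/2]$. On reading $x_i$, it moves to the point of this interval nearest to $\lambda_ks+x_i$. The distance from $\lambda_ks+x_i$ to that point is the \emph{overflow}, and it lies in $[0,1]$.

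We take $\lambda_1=1$, so that the first state is $x_i/2$. For $k\ge2$ we take $\lambda_k\in(0,1)$ with $kL_k(1-\lambda_k)\le2^{-k}$, where the integers $L_k$ are chosen below. Then each state is a continuous function of the past. Let $o_k(x)$ be the overflow at time $0$, and define
\[
\ph=\sum_kb_ko_k .
\]
This potential is continuous, and $\ph(-x)=\ph(x)$.

If $\Pi$ is the projection onto an interval, then $\Pi$ and $\mathrm{id}-\Pi$ are both non-decreasing. It follows that
\begin{equation}\label{stable}
\begin{gathered}
\text{changing a state or an input by $e$ changes the later overflows}\\
\text{by at most $|e|$ in total.}
\end{gathered}
\end{equation}
Hence $\Var_n\ph\le G(n)$, as required.

Let $\Omega_n$ be the set of $x$ with $x_i=+1$ outside $[1,n]$. Write $f$ for the shift and $x^+$ for the constant sequence $+1$. Put
\[
E(x)=\sum_{i\in\mathbb Z}\big(\ph(f^ix)-\ph(x^+)\big),
\]
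and let $\nu_n$ be the probability measure on $\Omega_n$ proportional to $e^{E}$. By \eqref{stable}, $E(x)$ differs from $S_n\ph(fx)-n\ph(x^+)$ by at most $G(2n)=o(n)$. So every limit point of $\frac1n\sum_{i=1}^nf^i_*\nu_n$ is an equilibrium state, by the standard proof of the variational principle \cite[Theorem 9.10]{Wal82}.

We will show that the expected number of minus signs under $\nu_n$ is at most $n/4$. This gives an equilibrium state with $\int x_0\ge\frac12$. Its image under $x\mapsto-x$ is a second one.

Let $D_i(x)$ be the number of $k\ge2$ for which one of the intervals $(i-L_k,i]$ and $(i,i+L_k]$ contains no constant block of length $6k$. By \eqref{stable}, changing one letter changes $E$ by at most $2G(1)$. So, given all other letters, each letter is $+1$ with probability at least $(1+e^{2G(1)})^{-1}$. This bound does not depend on the $\lambda_k$. Once $B$ is fixed, we can therefore choose $L_k$ so large that $k$ is counted in $D_i$ with probability at most $e^{-k^2}$. Then
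\begin{equation}\label{moment}
\int e^{\alpha D_i}\,d\nu_n\le C(\alpha)\qquad\text{for all }\alpha,i,n,
\end{equation}
with $C(\alpha)$ independent of $B$.

\subsubsection{Dips}
View $x\in\Omega_n$ as the steps of a walk. A \emph{leg} is a time interval during which the walk stays between its values at the two endpoints. Its \emph{height} is the distance between these values. We allow infinite upward legs at the two ends of $\mathbb Z$.

A \emph{dip of height $d$} is a leg $[s,t]\subset[0,n]$ of height $d$ with two properties. It is preceded and followed by legs of the opposite direction and of height at least $d$. Also, the walk does not take either endpoint value strictly inside it.

We claim that the number of minus signs is at most the sum of the heights of all dips. The argument is the rainflow counting procedure. Start with the maximal monotone stretches. Repeatedly merge a finite leg of least height $d$ with its two neighbours. The result is again a leg, and the total height of the downward legs decreases by $d$. This total starts at the number of minus signs and ends at zero.

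Each removed leg contains a dip of the same height. The dip ends at the first visit to the final value of the leg, and starts at the last previous visit to the initial value. Different removals give different dips. Indeed, suppose that a removed leg contains an earlier removed leg of the same height. Then it also contains the left neighbour of that leg, so its own dip ends by the time the earlier leg begins. This proves the claim.

\begin{lemma}\label{flip}
Let $[s,t]$ be a dip of height $d$ in $x$, and let $x'$ be obtained by reversing the signs in $(s,t]$. Then
\[
E(x')-E(x)\ge2G(d)-C\big(1+D_s(x')+D_t(x')\big).
\]
\end{lemma}
\begin{proof}
Let $W_k$ be the increase in the total overflow of the $k$th counter when $x$ is replaced by $x'$. Then $E(x')-E(x)=\sum_kb_kW_k$. Let $W_k^0$ be the same quantity with $\lambda_k$ replaced by $1$. Symmetry and \eqref{stable}, applied at $s$ and at $t$, give $|W_k|,|W_k^0|\le2k$.

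We first estimate $W_k^0$. Let $k\le d$. An upward leg of height at least $k$ leaves the counter in its top state, whatever the initial state. Entering such a leg in the top state produces exactly $k$ more overflow than entering it in the bottom state. To see this, follow the walk until it has first risen by $k$. The first counter overflows at each new maximum, the second never overflows, and at that time the two states agree. Downward legs are symmetric. The reversal changes the entry state from unfavourable to favourable for both the dip and the next leg. So $W_k^0=2k$.

For $k>d$, the counter can overflow at only one end during $[s,t]$, and by at most $d$ in total. The states for $x$ and $x'$ at time $t$ differ by at most $2d$. So $W_k^0\ge-3d$. Altogether,
\[
\sum_kb_kW_k^0\ge2G(d)-5d\Delta_d\ge2G(d)-C .
\]

We now compare $W_k$ with $W_k^0$. They are equal for $k=1$. For each $k$ counted in $D_s(x')$ or $D_t(x')$, we use $b_k|W_k-W_k^0|\le4kb_k\le C$.

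For any other $k\ge2$, there is a block of length $2k$ within $L_k$ on each side of $s$ and of $t$ that is constant in both $x$ and $x'$. Such a block sends both versions of the counter to the same extreme state. Take the interval between the ends of the two blocks around $s$, and the corresponding interval around $t$. Outside their union, $x$ and $x'$ produce equal overflows, in both versions. The union has length at most $4L_k$. At each step in it, the factor $\lambda_k$ perturbs the state by at most $(1-\lambda_k)k/2$. By \eqref{stable},
\[
|W_k-W_k^0|\le4kL_k(1-\lambda_k)\le4\cdot2^{-k}.
\]
Multiplying by $b_k$ and summing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(2)]
Fix $d$. Given $x'$ and $s$, the time $t$ is the first time after $s$ at which the walk of $x'$ is at distance $d$ from its value at $s$. Similarly, $x'$ and $t$ determine $s$. So both maps $(x,s,t)\mapsto(x',s)$ and $(x,s,t)\mapsto(x',t)$ are injective on dips of height $d$. By Lemma \ref{flip},
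\[
\nu_n(x)\le Ce^{-2G(d)}\big(e^{2CD_s(x')}+e^{2CD_t(x')}\big)\nu_n(x').
\]
By \eqref{moment}, the expected number of dips of height $d$ is therefore at most $Cne^{-2G(d)}$. The expected number of minus signs is at most $Cne^{-2B}\sum_dde^{-2g(d)}$. For large $B$, this is at most $n/4$.
\end{proof}

\subsection{Subshifts with unbounded gaps}

Both examples use signed letters and a separator $*$, in the manner of \cite{KOR,Pav16}. A \emph{run} is a maximal block without stars. All letters in a run are required to have the same sign. We count words by means of the bound
\begin{equation}\label{kernel}
\sum_{p\ge0}\ \sum_{n_0,\dots,n_p\le n}\ \prod_{i=1}^p\mathsf K(n_{i-1},n_i)\le\frac n{1-\|\mathsf K\|},
\end{equation}
valid for any non-negative kernel $\mathsf K$ of norm less than $1$ on $\ell^2(\mathbb N)$.

\begin{proof}[Proof of Theorem \ref{F}(1)]
The first assertion is a direct computation. For the second, decreasing $c_1$ and $c_2$ reduces us to two cases: either $c_1<1$ and $c_1+ac_2=1$, or $c_1>1$ and $c_2=0$.

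Use the alphabet $\{+,-,*\}$, and put $h(t)=\lceil c_2\log(1+t)+B\rceil$. Let $X$ be the subshift in which consecutive runs of lengths $n$ and $m$, in any subword, are separated by at least $h(\max\{n,m\})$ stars. Inserting stars shows that the collection of all words has specification with gap function $h$.

Put $\ph(x)=-a$ if $x_0=*$. Otherwise, let $j\in[1,\infty]$ be the distance to the next star, and put
\[
\ph(x)=-c_1\log\frac{j+j_0}{j+j_0-1},
\]
with value $0$ for $j=\infty$. Here $j_0$ is so large that $\ph\ge-a$. This potential is continuous, and its sum over a complete run of length $n$ is $-c_1\log(1+n/j_0)$. Only the last run of a word contributes to the oscillation, so $\Var_n\ph\le c_1\log n+O(1)$.

Sum over the signs and over the lengths of the star blocks. Up to a polynomial factor, the $n$th partition sum is then bounded by the left side of \eqref{kernel}, with
\[
\mathsf K(n,m)=Ce^{-aB}(nm)^{-c_1/2}\max\{n,m\}^{-ac_2}
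\]
and $C$ independent of $B$. This kernel is bounded on $\ell^2$. In the first case this follows from Schur's test with the vector $n^{-1/2}$. In the second case it is Hilbert--Schmidt. For large $B$ its norm is less than $1$, so $P(\ph)\le0$.

The potential vanishes at the fixed points $+^\infty$ and $-^\infty$. Hence $P(\ph)=0$, both point masses are equilibrium states, and $P(\ph)-\min\ph=a$.
\end{proof}

The last example allows junctions only at sparse markers. The markers come from the winnowing (or minimizer) construction of \cite{SWA}.

\begin{lemma}\label{markers}
For each $k=3\ell$ there is a set of at most $Cq^k/k$ words in $\{1,\dots,q\}^k$, called \emph{markers}, such that every word of length $2k$ contains a marker. The constant $C$ is absolute.
\end{lemma}
\begin{proof}
Order the words of length $\ell$. Call a word of length $k$ a marker if its $\ell$-subword at offset $\ell$ is least among those at offsets $0,\dots,\ell$, or least among those at offsets $\ell,\dots,2\ell$. In a word of length $2k$, a least $\ell$-subword among the offsets $\ell,\dots,4\ell$ is the middle of a marker.

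Now choose the word and the order at random. Two $\ell$-subwords at different offsets agree with probability $q^{-\ell}$. So the word is a marker with probability at most $2/(\ell+1)+(2\ell+1)^2q^{-\ell}\le C/k$. Some order achieves this bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}(2)]
Use the alphabet $(\{\pm\}\times\{1,\dots,q\})\cup\{*\}$. Fix a small $\eps>0$. Choose large multiples $k_1<k_2<\cdots$ of $3$ so that $T_j=\lfloor\eps k_jq^{10k_j}\rfloor$ satisfies $2k_j\le T_j\le k_{j+1}$. Put $T_0=0$.

A word is \emph{legal} if it begins and ends with a run, and each of its maximal star blocks has a \emph{level} $j$ such that:
\begin{itemize}
\item the block has length $9k_j$, and both adjacent runs have length at most $2T_j$;
\item if both adjacent runs are longer than $2k_j$, then the $k_j$ letters before the block and the $k_j$ letters after it spell the same marker, ignoring signs.
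\end{itemize}
Let $X$ consist of the sequences all of whose finite subwords occur in legal words. Shortening an end run preserves legality. So we have a decomposition in which $\cG$ consists of the legal words, and $\cP=\cS$ consists of the strings of stars, which have entropy zero.

\emph{Specification.} Say that a word has level $j$ if its length lies in $(T_{j-1},T_j]$, and put $h=10k_j$ on this interval. A legal word of level $j$ contains no star block of higher level. Given a list of legal words, insert between each consecutive pair $u,v$ a star block whose level $j$ is the larger of their levels.

Suppose that the last run of $u$ and the first run of $v$ are both longer than $2k_j$. The last $k_j$ letters of $u$, followed by the first $k_j$ letters of $v$, contain a marker. Extend $u$ to the right and $v$ to the left, keeping their signs, so that each contains this marker next to the star block. This uses $k_j$ letters in total, so the gap is $10k_j$.

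We check that the result is legal. A run extended at level $j$ was longer than $2k_j\ge2T_{j-1}$. So it belongs to a word of level exactly $j$, and its final length is at most $T_j+2k_j\le2T_j$. The star block at its other end has some level $j'\ge j$. If $j'=j$, the run was already longer than $2k_j$, so no new marker condition arises. If $j'>j$, its length is at most $2k_{j'}$, so no marker is needed. Thus $\cG$ has specification with gap function $h$. Moreover,
\[
\frac{T_j}{h(T_j)\,q^{h(T_j)}}\longrightarrow\frac\eps{10},
\]
so the $\limsup$ in \eqref{star} is positive for $g=1$ and $a=\log q$.

\emph{Entropy.} The two markers required in one run never overlap. Hence $q^{-n}$ times the number of legal words of length $n$ is at most twice the left side of \eqref{kernel}, with $\mathsf K=\mathsf K_1+\mathsf K_2$ and
\begin{align*}
\mathsf K_1(n,m)&=\sum_j\frac{2C}{k_j}\,q^{-10k_j}\,\one\{2k_j<n,m\le2T_j\},\\
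\mathsf K_2(n,m)&=\sum_j2q^{-9k_j}\,\one\{\min(n,m)\le2k_j,\ \max(n,m)\le2T_j\}.
\end{align*}
The intervals $(2k_j,2T_j]$ are disjoint, so $\|\mathsf K_1\|\le4C\eps$. Using Hilbert--Schmidt norms,
\[
\|\mathsf K_2\|\le\sum_j2q^{-9k_j}(8k_jT_j)^{1/2}\le6\sum_jk_jq^{-4k_j}.
\]
For small $\eps$ and large $k_1$ we get $\|\mathsf K\|<1$, so $h_{\rm top}(X)\le\log q$. Finally, $X$ contains two disjoint full $q$-shifts, one for each sign. Each of them carries a measure of maximal entropy.
\end{proof}

\end{document}
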